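\documentclass[11pt,a4paper]{article}
\usepackage[OT2,T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ho}{\mathrm{H}}
\DeclareMathOperator{\br}{Br}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of the de Vries--Zhang description\\ of the strong approximation locus}
\author{Claude}
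\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be the quotient of a semisimple simply connected group over a number field $k$ by a commutative subgroup, and assume that the group satisfies strong approximation away from a finite set $S$ of places. De Vries and Zhang identified the closure of $X(k)$ in $X(\A_k^S)$ with the projection of the Brauer--Manin set. They also determined when this closure is cut out by the algebraic Brauer classes that vanish, or evaluate to zero, at $S$. We give a shorter proof of both results. The sets to be compared are inverse images of finite sets of characters under one map, and their comparison reduces to an inclusion in a finite abelian group.
\end{abstract}

\section{Introduction}

Let $k$ be a number field, $S$ a finite set of places of $k$, and $X$ a $k$-variety. The \textit{strong approximation locus} $\overline{X(k)}^S$ is the closure of $X(k)$ in the space $X(\A_k^S)$ of adelic points without components at $S$. When it is the whole space, $X$ has \textit{strong approximation away from $S$}. By the theorem of Kneser and Platonov, this happens for a simply connected almost simple group which is noncompact at some place of $S$ \cite[Theorem~7.12]{PR}.

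For a quotient $X=G/H$ of such a group, the Brauer--Manin obstruction intervenes. Colliot-Th\'el\`ene and Xu \cite{CTX} showed that every point of the projected Brauer--Manin set $\pr_S(X(\A_k)^{\br})$ is a limit of rational points if $H$ is connected or finite commutative. Harari and Skorobogatov \cite[\S4]{HS} treated stabilizers of multiplicative type, and Borovoi and Demarche \cite{BD} treated more general groups $G$ with connected stabilizers. Density alone does not determine the locus, since the projected set is not closed for every variety \cite[Proposition~4.8]{Demeio}. De Vries and Zhang \cite[Theorem~1.1]{dVZ} settled this point as follows.

\begin{thm}[Theorems \ref{closed} and \ref{dense}]\label{intro1}
Let $G$ be a semisimple simply connected $k$-group. For every homogeneous space $X$ of $G$, the set $\pr_S(X(\A_k)^{\br})$ is closed in $X(\A_k^S)$. It equals $\overline{X(k)}^S$ if $X=G/H$ with $H$ commutative and $G$ has strong approximation away from $S$.
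\end{thm}

One may also try to describe the locus by equations involving only the places outside $S$. Harari and Voloch \cite{HV}, for tori, and Demeio \cite{Demeio}, for connected stabilizers, used the group $\br_S X$ of classes that vanish on $X_{k_v}$ for all $v\in S$. De Vries and Zhang introduced the larger group $\br'_S X$ of classes that vanish at every point of $X(k_v)$ for all $v\in S$. These groups and their algebraic parts $\br_{1,S}X$ and $\br'_{1,S}X$ cut out closed sets, which contain $X(k)$ by the reciprocity law. Hence
\begin{equation}\label{chains}
\begin{split}
\overline{X(k)}^S&\subseteq X(\A_k^S)^{\br'_S}\subseteq X(\A_k^S)^{\br_S}\subseteq X(\A_k^S)^{\br_{1,S}},\\
\overline{X(k)}^S&\subseteq X(\A_k^S)^{\br'_S}\subseteq X(\A_k^S)^{\br'_{1,S}}.
\end{split}
\end{equation}
Their main result \cite[Theorem~1.2]{dVZ} says when these chains collapse. For $X=G/H$ with $H$ commutative, let $D_v$ be the image of the connecting map $\delta_v\colon X(k_v)\to\Ho^1(k_v,H)$, and let $\langle D_v\rangle$ be the subgroup it generates. Write $S_\R$ for the set of real places in $S$, $r$ for the restriction $\Ho^1(k,H)\to\prod_{v\in S_\R}\Ho^1(k_v,H)$, and $\Sha^1_S(k,H)$ for the group of classes in $\Ho^1(k,H)$ that are trivial at every $v\notin S$.

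\begin{thm}[Theorem \ref{main}]\label{intro2}
Let $G$ be a semisimple simply connected $k$-group with strong approximation away from $S$, let $H$ be a commutative $k$-subgroup, and put $X=G/H$.
\begin{enumerate}[label=\upshape(\alph*)]
\item The four sets in the first line of \eqref{chains} coincide if and only if
\begin{equation}\label{star}
\prod_{v\in S_\R}\Ho^1(k_v,H)=r(\Sha^1_S(k,H))+\prod_{v\in S_\R}D_v.\tag{*}
\end{equation}
\item The three sets in the second line of \eqref{chains} coincide if and only if
\begin{equation}\label{starstar}
\prod_{v\in S_\R}\langle D_v\rangle\subseteq r(\Sha^1_S(k,H))+\prod_{v\in S_\R}D_v.\tag{**}
\end{equation}
\end{enumerate}
\end{thm}

We derive both theorems from one observation. A point $x\in X(\A_k^S)$ defines a character $\chi(x)$ of the Brauer group, namely the contribution that the places in $S$ would have to make for the Brauer--Manin sum to vanish. These places can make only finitely many contributions, which gives the closedness. Now let $H$ be commutative, and restrict $\chi(x)$ to algebraic classes vanishing at the base point. Cup product maps the finite group $E=\prod_{v\in S}\Ho^1(k_v,H)$ to the same group of characters by a homomorphism $\varphi$. With $D=\prod_{v\in S}D_v$, the ends of the chains are
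\[
\overline{X(k)}^S=\chi^{-1}(\varphi(D)),\quad
X(\A_k^S)^{\br'_{1,S}}=\chi^{-1}(\varphi(\langle D\rangle)),\quad
X(\A_k^S)^{\br_{1,S}}=\chi^{-1}(\varphi(E)).
\]
Conditions \eqref{star} and \eqref{starstar} say exactly that $\varphi(E)=\varphi(D)$ and $\varphi(\langle D\rangle)=\varphi(D)$.

This removes three parts of the proof in \cite{dVZ}:
\begin{itemize}
\item the topologies on restricted products of cohomology sets, and the continuity statements about them (Proposition~2.3 and Lemma~3.4 there);
\item the discreteness of the image of global cohomology, proved with Gysin sequences, the unit theorem and the finiteness of class groups, and the closure criterion drawn from it (Lemma~4.3 to Lemma~4.6);
\item the construction of Brauer classes with prescribed behaviour at $S$ from the dual Poitou--Tate sequence and Chebotarev's theorem (Lemma~4.7, used in Lemma~4.8).
\end{itemize}
Avoiding the third step also repairs the argument: \cite[Lemma~4.7]{dVZ} fails for some tori, as we show in \S\ref{example}.

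Several ideas are taken from earlier work. The invariance of Brauer evaluation on local orbits, and its combination with local finiteness, come from \cite[\S3]{dVZ}. Theorem~\ref{dense} is proved by the descent argument of \cite[\S4]{CTX} and \cite[\S4]{HS}, which is also used in \cite{dVZ}. Duality was applied to classes trivial at $S$ in \cite{HV,Demeio,dVZ}. Lemma~\ref{real} is a known consequence of Serre's real approximation theorem for tori (see \cite[Corollaire~3.5]{San}), and we include an elementary proof. No result of \cite{dVZ} is assumed.

\section{Notation and preliminaries}\label{notation}

We keep the notation of the introduction and add the following.
\begin{itemize}
\item $\Omega$ is the set of all places of $k$, and $\Omega_\R$ the set of real ones. A subscript $v$ on a global class denotes its restriction to $k_v$.
\item $X(k_S)=\prod_{v\in S}X(k_v)$, so that $X(\A_k)=X(k_S)\times X(\A_k^S)$ and $\pr_S$ is the second projection.
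\item A $k_v$-point is \textit{integral} if it is an $\Oh_v$-point of a fixed model. Any two models agree at almost all $v$.
\item $\br X=\Ho^2_{\text{\'et}}(X,\Gm)$ and $\br_1X=\ker(\br X\to\br\overline X)$, where a bar over a variety denotes base change to an algebraic closure.
\item $A^*=\Hom(A,\Q/\Z)$ for an abelian group $A$, and $\hat M$ is the module of geometric characters of an algebraic group $M$.
\item $G$ is always a semisimple simply connected $k$-group.
\end{itemize}

We use the following classical facts, all of which also underlie \cite{dVZ}.
\begin{enumerate}[label=(F\arabic*)]
\item\label{BM} For $b\in\br X$, the sum $\sum_{v\notin S}\inv_v b(x_v)$ has finitely many nonzero terms and is a locally constant function of $x\in X(\A_k^S)$. For $c\in\br k$ one has the reciprocity law $\sum_{v\in\Omega}\inv_v c_v=0$. See \cite[\S8.2]{Poo}.
\item\label{BS} (Borel--Serre) If $X$ is a homogeneous space of $G$, then $G(k_v)$ has finitely many orbits on $X(k_v)$ \cite[III, \S4.4]{Ser}.
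\item\label{geom} Every invertible function on $\overline G$ is constant, $\Pic\overline G=0$, and $\br G_F=\br F$ for every field $F\supseteq k$. See \cite[\S6]{San} and \cite[Proposition~9.2.1]{CTS}.
\item\label{KHC} (Kneser, Harder, Chernousov) A $k$-torsor under $G$ has a $k_v$-point for every non-real $v$. If it also has one for every real $v$, it has a $k$-point \cite[Theorems~6.4 and~6.6]{PR}.
\item\label{Lang} If $Y\to Z$ is a torsor under a connected linear $k$-group, then for almost all $v$ every integral point of $Z(k_v)$ lifts to an integral point of $Y(k_v)$. Indeed, the torsor spreads out to one under a smooth group scheme with connected fibres, to which Lang's theorem and Hensel's lemma apply.
\item\label{PT} (Tate, Poitou--Tate) Let $M$ be a $k$-group of multiplicative type. For every $v$, cup product followed by $\inv_v$ is a perfect pairing between the finite groups $\Ho^1(k_v,\hat M)$ and $\Ho^1(k_v,M)$ \cite[I, Corollary~2.3 and Theorem~2.13]{ADT}. The sum of these pairings gives an exact sequence
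\[
\Ho^1(k,M)\longrightarrow{\prod_{v\in\Omega}}'\,\Ho^1(k_v,M)\longrightarrow\Ho^1(k,\hat M)^*,
\]
whose middle term consists of the families that come, for almost all $v$, from $\Oh_v$-torsors under a model of $M$ \cite[Th\'eor\`eme~6.3]{Demarche}.
\end{enumerate}

We also recall twisting \cite[\S2.2]{Sko}. Let $X=G/H$ with $H$ commutative, and let $o\in X(k)$ be the base point. For a field $F\supseteq k$, the connecting map $\delta\colon X(F)\to\Ho^1(F,H)$ sends $x=g\cdot o$, with $g\in G(\overline F)$, to the class of $\sigma\mapsto g^{-1}\sigma(g)$. In particular $\delta(o)=0$. Given $y\in\Ho^1(k,H)$ represented by a cocycle $(h_\sigma)$, let $G_y$ be the form of the variety $G$ with Galois action $g\mapsto\sigma(g)h_\sigma^{-1}$. It is a left torsor under $G$, and $g\mapsto g\cdot o$ defines an $H$-torsor $f_y\colon G_y\to X$. The $F$-points of $G_y$ are the $g$ with $g^{-1}\sigma(g)=h_\sigma$ for all $\sigma\in\mathrm{Gal}(\overline F/F)$. As $g$ runs over the fibre above $x$, the cocycle $g^{-1}\sigma(g)$ runs over all representatives of $\delta(x)$. Therefore
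\begin{equation}\label{twist}
f_y(G_y(F))=\{x\in X(F)\mid\delta(x)=y_F\}.
\end{equation}

\section{Closedness of the projected Brauer--Manin set}

Let $X$ be any homogeneous space of $G$, and let $B$ be a subgroup of $\br X$. Define two maps $\chi\colon X(\A_k^S)\to B^*$ and $\psi\colon X(k_S)\to B^*$ by
\[
\chi(x)(b)=-\sum_{v\notin S}\inv_v b(x_v),\qquad
\psi(z)(b)=\sum_{v\in S}\inv_v b(z_v).
\]
The adelic point $(z,x)$ is orthogonal to $B$ exactly when $\chi(x)=\psi(z)$. Thus
\begin{equation}\label{projection}
\pr_S(X(\A_k)^B)=\chi^{-1}\bigl(\psi(X(k_S))\bigr).
\end{equation}

\begin{thm}\label{closed}
For every subgroup $B\subseteq\br X$, the set $\pr_S(X(\A_k)^B)$ is closed in $X(\A_k^S)$.
\end{thm}

\begin{proof}
Let $b\in B$ and $z_v\in X(k_v)$. By \ref{geom}, the pullback of $b$ to $G_{k_v}$ along $g\mapsto g\cdot z_v$ is a constant class. Hence $\psi$ is constant on $G(k_S)$-orbits, and its image is finite by \ref{BS}. So \eqref{projection} is a finite union of fibres of $\chi$. Each fibre is closed, being an intersection of level sets of the locally constant functions in \ref{BM}.
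\end{proof}

\section{The case of commutative stabilizers}

From now on $X=G/H$ with $H$ commutative. Write $H=M\times U$, where $M$ is of multiplicative type and $U$ is a power of $\mathbb G_a$ \cite[Theorem~16.13 and Corollary~14.33]{Mil}. Since $\Ho^1(F,U)=0$, we identify $\Ho^1(F,H)$ with $\Ho^1(F,M)$ for all fields $F\supseteq k$. Let $\tau\in\Ho^1(X,M)$ be the class of the $M$-torsor $G/U\to X$. Its value at $x\in X(F)$ is $\delta(x)$. The following description of the algebraic Brauer group is standard (compare \cite[\S2]{CTX}).

\begin{lem}\label{br1}
For every field $F\supseteq k$, the map $(c,b)\mapsto c+b\cup\tau$ is an isomorphism from $\br F\oplus\Ho^1(F,\hat M)$ onto $\br_1X_F$.
\end{lem}

\begin{proof}
The outer terms of the exact sequence $\hat G\to\hat H\to\Pic\overline X\to\Pic\overline G$ of \cite[Proposition~3.2]{KKV} vanish by \ref{geom}. So pushing out $\tau$ along characters identifies $\hat M=\hat H$ with $\Pic\overline X$. Invertible functions on $\overline X$ are constant, again by \ref{geom}, so the Hochschild--Serre spectral sequence gives an exact sequence $\br F\to\br_1X_F\to\Ho^1(F,\hat M)$. The first map is split by evaluation at $o$. The second sends $b\cup\tau$ to $b$ \cite[Theorem~4.1.1]{Sko}.
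\end{proof}

We now take $B=\Ho^1(k,\hat M)$, viewed inside $\br_1X$, and let $\chi$ and $\psi$ refer to this group. We have
\begin{equation}\label{eval}
\br_1X=\br k\oplus B,\qquad b(x_v)=b_v\cup\delta_v(x_v)\quad\text{for }b\in B,\ x_v\in X(k_v).
\end{equation}

\begin{thm}\label{dense}
Assume that $G$ has strong approximation away from $S$. Then
\[
\overline{X(k)}^S=\pr_S(X(\A_k)^{\br})=\pr_S(X(\A_k)^{\br_1}).
\]
\end{thm}

\begin{proof}
The middle set contains $X(k)$ and is closed by Theorem~\ref{closed}, so each set is contained in the next. Let $x\in X(\A_k)^{\br_1}$. The family $(\delta_v(x_v))$ lies in the restricted product of \ref{PT}, because $\tau$ extends to a torsor over a model of $X$. It is orthogonal to $B$ by \eqref{eval}, so it comes from a class $y\in\Ho^1(k,M)$. By \eqref{twist}, every $x_v$ lifts to a point $g_v\in G_y(k_v)$.

These lifts can be chosen to form an adelic point. Indeed, factor $f_y$ as $G_y\to G_y/H^\circ\to X$, where $H^\circ$ is the identity component. The second map is finite, so it extends to a finite map of models, and the image of $g_v$ in $G_y/H^\circ$ is integral for almost all $v$. By \ref{Lang} for the first map, we may replace almost every $g_v$ by an integral point with the same image.

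By \ref{KHC}, the torsor $G_y$ has a $k$-point, so it is isomorphic to $G$ as a variety. Hence $(g_v)_{v\notin S}$ lies in the closure of $G_y(k)$. Applying $f_y$ gives $\pr_S(x)\in\overline{X(k)}^S$.
\end{proof}

\subsection{The Brauer--Manin sets away from $S$}

Put
\[
E=\prod_{v\in S}\Ho^1(k_v,M),\qquad D=\prod_{v\in S}D_v,\qquad E'=\prod_{v\in S\setminus S_\R}\Ho^1(k_v,M)\subseteq E.
\]
The group $E$ is finite. Every $D_v$ contains $0$, so $\langle D\rangle=\prod_{v\in S}\langle D_v\rangle$. For non-real $v$ we have $\Ho^1(k_v,G)=1$ \cite[Theorem~6.4]{PR}, so $\delta_v$ is surjective. Thus $D+E'=D$. Define a homomorphism
\[
\varphi\colon E\to B^*,\qquad\varphi(e)(b)=\sum_{v\in S}\inv_v(b_v\cup e_v).
\]
Applied to families that are zero outside $S$, the exact sequence of \ref{PT} says that
\begin{equation}\label{kernel}
\ker\varphi=\text{the image of $\Sha^1_S(k,M)$ in $E$}.
\end{equation}

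\begin{lem}\label{threesets}
We have
\begin{gather*}
\pr_S(X(\A_k)^{\br_1})=\chi^{-1}(\varphi(D)),\\
X(\A_k^S)^{\br'_{1,S}}=\chi^{-1}(\varphi(\langle D\rangle)),\qquad
X(\A_k^S)^{\br_{1,S}}=\chi^{-1}(\varphi(E)).
\end{gather*}
\end{lem}

\begin{proof}
By \eqref{eval} and reciprocity, $X(\A_k)^{\br_1}=X(\A_k)^B$ and $\psi(X(k_S))=\varphi(D)$. So the first formula is \eqref{projection}.

For a subgroup $C\subseteq E$, let $C^\perp\subseteq B$ be the common kernel of the characters in $\varphi(C)$. Consider a class $c+b\in\br k\oplus B$, whose value at $o$ is $c$. By \eqref{eval}, it lies in $\br'_{1,S}X$ if and only if $c$ vanishes at all $v\in S$ and $b\in\langle D\rangle^\perp$. By Lemma~\ref{br1} over $k_v$, it lies in $\br_{1,S}X$ if and only if both $c$ and $b$ vanish at all $v\in S$. By local duality, this condition on $b$ means that $b\in E^\perp$.

A constant class vanishing at all $v\in S$ is orthogonal to $X(\A_k^S)$ by reciprocity. The two remaining sets therefore consist of the points $x$ such that $\chi(x)$ kills $C^\perp$, for $C=\langle D\rangle$ and $C=E$ respectively. But the characters killing $C^\perp$ are exactly those in $\varphi(C)$. Indeed, $B/C^\perp$ embeds in $\varphi(C)^*$, so it has at most $|\varphi(C)|$ characters, and $\varphi(C)$ supplies that many.
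\end{proof}

To see that $\chi$ takes enough values, we need to prescribe classes at the real places.

\begin{lem}\label{real}
The restriction map $\Ho^1(k,M)\to\prod_{v\in\Omega_\R}\Ho^1(k_v,M)$ is surjective.
\end{lem}

\begin{proof}
Writing $\hat M$ as a quotient of a permutation lattice gives an exact sequence $1\to M\to P\to Q\to1$, where $P$ and $Q$ are tori and $P$ is quasi-trivial. For real $v$, the connecting homomorphism $Q(k_v)\to\Ho^1(k_v,M)$ is surjective because $\Ho^1(k_v,P)=0$. Its kernel, the image of $P(k_v)$, is open and so contains the identity component. It therefore suffices to find a point of $Q(k)$ lying in a given component of $Q(k_v)$ at one real place $v$, and in the identity component at all the others.

A real torus is a product of copies of $\Gm$, $R_{\C/\R}\Gm$ and the circle \cite[\S2.2.4]{PR}, and the last two have connected groups of real points. So the given component contains $\lambda(-1)$ for a cocharacter $\lambda$ of $Q$ defined over $k_v$. This $\lambda$ is defined over a finite extension $L\subseteq k_v$ of $k$. By weak approximation in $L$, choose $t\in L^\times$ negative at the real place given by $L\subseteq k_v$ and positive at all other real places. At a real place $u$ of $k$, the point $N_{L/k}(\lambda(t))\in Q(k)$ equals $\prod_{w\mid u}N_{L_w/k_u}(\lambda(t))$. The factor at the distinguished place of $L$ lies in the component of $\lambda(-1)$. Every other factor lies in the identity component, since $t$ lies in that of $L_w^\times$. So this point has the required property.
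\end{proof}

\begin{thm}\label{main}
Assume that $G$ has strong approximation away from $S$. The first line of \eqref{chains} consists of equalities if and only if \eqref{star} holds, and the second if and only if \eqref{starstar} holds.
\end{thm}

\begin{proof}
Take $C=E$ for the first line and $C=\langle D\rangle$ for the second. In both cases $C$ is a group and $E'\subseteq D\subseteq C$. By Theorem~\ref{dense} and Lemma~\ref{threesets}, the two ends of the line agree if and only if
\begin{equation}\label{preimages}
\chi^{-1}(\varphi(C))=\chi^{-1}(\varphi(D)).
\end{equation}

We claim that \eqref{preimages} forces $\varphi(C)=\varphi(D)$; the converse is trivial. Let $e\in C$. By Lemma~\ref{real} there is $y\in\Ho^1(k,M)$ with $y_v=e_v$ for $v\in S_\R$ and $y_v=0$ at the other real places. Then $(y_v)_{v\in S}=e+e'$ with $e'\in E'$. The torsor $G_y$ has a $k_v$-point for every $v\notin S$, by \eqref{twist} if $v$ is real and by \ref{KHC} otherwise. It has an integral point for almost all $v$, by \ref{Lang} applied to $G_y\to\Spec k$. So we can choose $x\in f_y(G_y(\A_k^S))$. Since $\delta_v(x_v)=y_v$ for $v\notin S$, reciprocity for the classes $b\cup y\in\br k$, with $b\in B$, gives
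\[
\chi(x)=\varphi(e+e')\in\varphi(C).
\]
By \eqref{preimages}, this character lies in $\varphi(D)$. Hence $\varphi(e)\in\varphi(D+E')=\varphi(D)$, which proves the claim.

Finally, $\varphi(C)=\varphi(D)$ means that $C\subseteq\ker\varphi+D$. Both sides are unions of cosets of $E'$, so the inclusion can be tested in $E/E'=\prod_{v\in S_\R}\Ho^1(k_v,M)$. By \eqref{kernel} it becomes
\[
C/E'\subseteq r(\Sha^1_S(k,M))+\prod_{v\in S_\R}D_v.
\]
This is \eqref{star} for $C=E$ and \eqref{starstar} for $C=\langle D\rangle$.
\end{proof}

\subsection{Example with $r(\Sha^1_S(k,H))\neq0$}\label{example}

The proofs of Theorems~\ref{intro1} and~\ref{intro2} are complete. We end with an illustration; the case $p=5$ is \cite[Example~4.12]{dVZ}.

\begin{eg}
Let $G$ be the $\Q$-group of Hamilton quaternions of norm $1$, acting by conjugation on the sphere $X$ of pure quaternions of norm $1$. The stabilizer of $i$ is the norm one torus $M$ of $\Q(i)/\Q$. Take $S=\{p,\infty\}$ with $p$ an odd prime. Then $G(\Q_p)\simeq\mathrm{SL}_2(\Q_p)$, so $G$ has strong approximation away from $S$.

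The module $\hat M$ is $\Z$ with the sign action of $\mathrm{Gal}(\Q(i)/\Q)$. Hence $B=\Z/2$, and its generator is nonzero at $v$ exactly when $v$ does not split in $\Q(i)$. Since $\infty$ does not split, $\varphi(E)=B^*$. Since $G(\R)$ is transitive on $X(\R)$, we have $D_\infty=0$. So $\varphi(D)$ is $B^*$ for $p\equiv3\pmod4$ and is zero for $p\equiv1\pmod4$. Thus \eqref{star} holds exactly when $p\equiv3\pmod4$. In that case $\overline{X(\Q)}^S=X(\A_\Q^S)$, and $r(\Sha^1_S(\Q,M))=\Ho^1(\R,M)\neq0$.
\end{eg}

\begin{rmk}
Lemma~4.7 of \cite{dVZ} asserts that the classes in $\Ho^1(k,\hat M)$ that vanish on $S\setminus S_\R$ map onto $\prod_{v\in S_\R}\Ho^1(k_v,\hat M)$. In the example with $p=3$, the only class vanishing at $3$ is zero, whereas $\Ho^1(\R,\hat M)=\Z/2$. So that assertion does not hold in general. Lemma~\ref{real} above concerns $M$ instead of $\hat M$ and imposes nothing at finite places.
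\end{rmk}

\end{document}
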